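\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb R_+^2}
\newcommand{\F}{\mathcal F}
\newcommand{\Ds}{\mathcal D_s}
\newcommand{\no}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the NLS equation on the quarter-plane]
{A Short Proof of Low-Regularity Well-Posedness for the Nonlinear Schr\"odinger Equation on the Spatial Quarter-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Mantzavinos and \"Ozsar{\i} on the Hadamard well-posedness in $H^s$, $0\leq s<\frac12$, of the nonlinear Schr\"odinger equation on the quarter-plane with nonzero Dirichlet data. The whole statement is recovered, including the critical power. The evanescent part of the linear solution is written as an average of dilates of one free nonelliptic Schr\"odinger wave. Its Sobolev and Strichartz bounds then follow together from Minkowski's inequality, and no kernel estimate for the boundary operator is needed. The corner is dealt with one variable at a time, and the nonlinear estimate is reduced to a pointwise inequality.
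\end{abstract}

\maketitle

\section{Introduction}

We consider the nonlinear Schr\"odinger (NLS) equation on the quarter-plane $\Q=\R_+\times\R_+$, with a Dirichlet condition on each side:
\begin{equation}\label{ibvp}
\begin{aligned}
&iu_t+\Delta u=N(u):=\pm|u|^{\alpha-1}u,\quad x=(x_1,x_2)\in\Q,\ t\in(0,T),
\\
&u(x,0)=u_0(x),\quad u(x_1,0,t)=g_0(x_1,t),\quad u(0,x_2,t)=h_0(x_2,t).
\end{aligned}
\end{equation}
We write $\F\varphi(k)=\int e^{-ik\cdot x}\varphi(x)\,dx$ for the Fourier transform and $\F_t$ for the transform in time alone. The Bessel potential space $H^{s,p}$ has norm $\|(1-\Delta)^{s/2}\varphi\|_{L^p}$, and $H^s=H^{s,2}$. On $\Q$ and on $(0,T)$ these spaces are defined by restriction, the norm being the infimum over all extensions.

The initial datum is taken in $H^s(\Q)$. For a boundary datum $g\in L^2(\R_+\times(0,T))$, let
\[
\widehat g(k,t)=\int_0^\infty e^{-iky}g(y,t)\,dy,
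\qquad
\no{g}_{\mathcal X_T^{\sigma,b}}^2=\int_\R(1+k^2)^\sigma\,\big\|e^{ik^2t}\,\widehat g(k,t)\big\|_{H_t^b(0,T)}^2\,dk.
\]
The data $d=(u_0,g_0,h_0)$ are measured by
\[
\no{d}_T=\no{u_0}_{H^s(\Q)}
+\no{g_0}_{\mathcal X_T^{0,\frac{2s+1}4}}+\no{g_0}_{\mathcal X_T^{s,\frac14}}
+\no{h_0}_{\mathcal X_T^{0,\frac{2s+1}4}}+\no{h_0}_{\mathcal X_T^{s,\frac14}}.
\]

On the half-line, the NLS equation with nonzero boundary data was studied in Sobolev spaces by Holmer~\cite{h2005}, Bona, Sun and Zhang~\cite{bsz2018}, Fokas, Himonas and Mantzavinos~\cite{fhm2017}, and Erdo\u{g}an and Tzirakis~\cite{et2016}. The half-plane and half-space were treated by Ran, Sun and Zhang~\cite{rsz2018}, Audiard~\cite{a2019}, Himonas and Mantzavinos~\cite{hm2020}, and recently Fan, Li and Liu~\cite{fll2026}. Problem \eqref{ibvp} was solved by Mantzavinos and \"Ozsar{\i}~\cite{mo}. Using the unified transform, they found a formula $S[d;f]$ for the solution of the linear problem in which $N(u)$ is replaced by a given forcing $f$; it is recalled in \eqref{S} below. As in their work, a \emph{solution} of \eqref{ibvp} is a function satisfying $u=S[d;N(u)]$. Appendix~\ref{app} shows that this is the same as a weak solution.

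Call $(q,p)$ \emph{admissible} if $\frac1q+\frac1p=\frac12$ and $2\leq p<\infty$. For such a pair, let
\[
\mathcal S_T=C([0,T];H^s(\Q))\cap L^q((0,T);H^{s,p}(\Q)),
\]
with the sum of the two norms. We give a new proof of the following result, which is Theorem 1.1 of \cite{mo}.

\begin{theorem}[Hadamard well-posedness on the quarter-plane]\label{main}
Let $0\leq s<\frac12$ and $2\leq\alpha\leq\frac{3-s}{1-s}$. Define an admissible pair $(q,p)$ and an exponent $\theta\geq0$ by
\begin{equation}\label{exp}
q=\frac{2\alpha}{(1-s)(\alpha-1)},\qquad p=\frac{2\alpha}{1+(\alpha-1)s},\qquad
\theta=1-\frac\alpha q=\frac{3-s-\alpha(1-s)}2.
\end{equation}
There is a constant $c>0$, depending only on $s$ and $\alpha$, with the following properties.
\begin{enumerate}
\item[(i)] If the data $d$ and the time $T>0$ satisfy
\begin{equation}\label{life}
(2c)^\alpha\no{d}_T^{\alpha-1}\,T^\theta<1,
\end{equation}
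then \eqref{ibvp} has exactly one solution $u\in\mathcal S_T$, and $\no{u}_{\mathcal S_T}\leq c\no{d}_T$.
\item[(ii)] If $d$ and $d'$ both satisfy \eqref{life}, then their solutions obey $\no{u-u'}_{\mathcal S_T}\leq c\no{d-d'}_T$.
\item[(iii)] If $\no{d}_{T_0}<\infty$ for some $T_0>0$, then \eqref{life} holds for all small $T>0$, provided in the critical case $\alpha=\frac{3-s}{1-s}$ that $(2c)^\alpha\no{u_0}_{H^s(\Q)}^{\alpha-1}<1$.
\end{enumerate}
\end{theorem}

The main step is the linear estimate of Theorem~\ref{linear}. Its difficulty lies in the \emph{evanescent} part of $S[d;f]$, in which a decaying factor $e^{-k_2x_2}$ takes the place of $e^{ik_2x_2}$. In \cite{mo} this part is estimated twice. The Sobolev bound uses the Slobodeckij seminorm and the $L^2$ boundedness of the Laplace transform. The Strichartz bound uses duality, van der Corput's lemma, two interpolations and the Hardy--Littlewood--Sobolev inequality. The half-space proofs likewise develop dispersive theory for the boundary operator, by a duality argument for its kernel in \cite{rsz2018} and by checking the Keel--Tao hypotheses for auxiliary operators in \cite{fll2026}.

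We use instead the elementary identity
\begin{equation}\label{poisson}
e^{-|a|}=\frac1\pi\int_\R e^{i\lambda a}\,\frac{d\lambda}{1+\lambda^2},\qquad a\in\R.
\end{equation}
With $a=k_2x_2$, it shows that the evanescent part is an average of the dilates $w(x_1,\lambda x_2,t)$ of one solution of $iw_t+w_{x_1x_1}-w_{x_2x_2}=0$ on the whole plane. Both bounds are then inherited from $w$. The closest earlier idea is due to Erdo\u{g}an and Tzirakis \cite[proof of Lemma 3.2]{et2016}, who wrote the evanescent term on the half-line as an average of dilates in order to bound its time traces. What we add is that such an average also gives the Sobolev and Strichartz bounds, and that in two dimensions the flow to be averaged is the nonelliptic one.

Two other steps are shortened by known devices. Slicing along lines, as in Strichartz~\cite{s1967}, replaces the extension theory for the corner in \cite[Appendix B]{mo}. Finite differences replace the fractional chain and Leibniz rules, as well as the separate treatment of $\alpha=2$. They were used for NLS in Besov spaces by Cazenave and Weissler~\cite{cw1990}, and through Stein's square function by Nahas and Ponce~\cite{np2009}. Altogether we quote four classical facts about functions on $\R$ or $\R^2$, namely \eqref{cut}, \eqref{free}, \eqref{stein} and the Sobolev embedding. No estimate for a boundary value problem is assumed.

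\medskip
\noindent
\textbf{Organization of the paper.}
Section~\ref{lin-s} contains the linear estimate and Section~\ref{non-s} the proof of Theorem~\ref{main}. Appendix~\ref{app}, on which that proof does not depend, checks that $S[d;f]$ is the unique weak solution of the linear problem.

\section{Linear estimates via reflection and averaging}\label{lin-s}

We first write down the solution formula. Let
\[
U_\pm(t)=e^{it(\partial_{x_1}^2\pm\partial_{x_2}^2)},
\qquad
E\phi(x)=\operatorname{sgn}(x_1x_2)\,\phi(|x_1|,|x_2|).
\]
Thus $U_+$ and $U_-$ are the elliptic and nonelliptic Schr\"odinger groups on $\R^2$, and $E$ extends a function on $\Q$ oddly in each variable. To a boundary datum $g$ we associate
\begin{equation}\label{gamma}
\gamma_g(k_1,t)=\mathbf 1_{(0,T)}(t)\,e^{ik_1^2t}\big[\widehat g(k_1,t)-\widehat g(-k_1,t)\big].
\end{equation}
Let $\Gamma$ be the contour that runs along the axes from $i\infty$ to $0$ and then to $+\infty$, and set
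\begin{equation}\label{B}
B\gamma(x,t)=\frac1{(2\pi)^2}\int_\R\int_\Gamma e^{ik_1x_1+ik_2x_2-i(k_1^2+k_2^2)t}\,2k_2\,\F_t\gamma(k_1,-k_2^2)\,dk_2\,dk_1,
\qquad x_2>0.
\end{equation}
Then $S[d;f]$ is the restriction to $\Q\times[0,T]$ of
\begin{equation}\label{S}
U_+(t)Eu_0-i\int_0^tU_+(t-t')Ef(t')\,dt'+B\gamma_{g_0}(x_1,x_2,t)+B\gamma_{h_0}(x_2,x_1,t).
\end{equation}
This is formula (2.1) of \cite{mo}. The first four lines there are the four signed reflections that make up $E$, and the last two lines are the two terms containing $B$.

\begin{theorem}[Sobolev and Strichartz estimates]\label{linear}
Let $0\leq s<\frac12$ and let $(q,p)$ be admissible. Then, with a constant depending only on $s$ and $p$,
\begin{equation}\label{le}
\no{S[d;f]}_{\mathcal S_T}\lesssim\no{d}_T+\no{f}_{L^1((0,T);H^s(\Q))}.
\end{equation}
\end{theorem}

Two classical facts are needed. First, multiplication by $\mathbf 1_{\R_+}$ is bounded on $H^b(\R)$ for $0\leq b<\frac12$; see \cite{s1967} or \cite[Lemma 2.1(i)]{et2016}. The indicator of a bounded interval is a difference of two translates of $\mathbf 1_{\R_+}$. Hence, uniformly over all intervals $I$,
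\begin{equation}\label{cut}
\no{\mathbf 1_I\varphi}_{H^b(\R)}\lesssim\no{\varphi}_{H^b(\R)},\qquad 0\leq b<\tfrac12.
\end{equation}
Second, any unitary group $U$ on $L^2(\R^2)$ with $\no{U(t)}_{L^1\to L^\infty}\lesssim|t|^{-1}$ maps $L^2$ boundedly into $L_t^qL_x^p$ for all admissible pairs \cite[Theorem 1.2]{kt1998}. The kernels of $U_+(t)$ and $U_-(t)$ are products of two one-dimensional Schr\"odinger kernels, so both have modulus $(4\pi|t|)^{-1}$ (cf.\ \cite{gs1993}). Both groups commute with $(1-\Delta)^{\sigma/2}$, and therefore
\begin{equation}\label{free}
\no{U_\pm(t)\psi}_{L^q(\R;H^{\sigma,p}(\R^2))}\lesssim\no{\psi}_{H^\sigma(\R^2)},\qquad\sigma\in\R.
\end{equation}

The evanescent part will be expressed through the time-independent operator
\[
P\psi(x)=\frac1{(2\pi)^2}\int_\R\int_\R e^{ik_1x_1-|k_2x_2|}\,\F\psi(k)\,dk_2\,dk_1.
\]
Plancherel's theorem in $x_1$ and the Cauchy--Schwarz inequality in $k_2$ give $\no{P\psi(\cdot,x_2)}_{L^2}\lesssim|x_2|^{-1/2}\no{\psi}_{L^2}$. So $P$ is well defined and continuous from $L^2(\R^2)$ to $L^1_{\mathrm{loc}}(\R^2)$.

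\begin{lemma}[Averaging over dilations]\label{avg}
If $0\leq s<1$ and $(q,p)$ is admissible, then
\[
\no{PU_-(t)\psi}_{L^q(\R;H^{s,p}(\R^2))}\lesssim\no{\psi}_{H^s(\R^2)}.
\]
Moreover, $P$ is bounded on $H^s(\R^2)$.
\end{lemma}

\begin{proof}
By density we may take $\psi$ to be a Schwartz function. By \eqref{poisson} and Fubini's theorem,
\[
PU_-(t)\psi=\frac1\pi\int_\R w_\lambda(\cdot,t)\,\frac{d\lambda}{1+\lambda^2},
\qquad
w_\lambda(x,t):=\big(U_-(t)\psi\big)(x_1,\lambda x_2).
\]
For $\lambda\neq0$ we have
\[
(1-\Delta)^{s/2}w_\lambda(x,t)=\big(U_-(t)\psi_\lambda\big)(x_1,\lambda x_2),
\qquad
\F\psi_\lambda:=(1+k_1^2+\lambda^2k_2^2)^{s/2}\F\psi,
\]
and $\no{\psi_\lambda}_{L^2}\leq(1+|\lambda|)^s\no{\psi}_{H^s}$. The dilation multiplies $L^p$ norms by $|\lambda|^{-1/p}$. Hence Minkowski's inequality and \eqref{free} with $\sigma=0$ give
\[
\no{PU_-(t)\psi}_{L^q(\R;H^{s,p})}\lesssim\no{\psi}_{H^s}\int_\R\frac{|\lambda|^{-1/p}(1+|\lambda|)^s}{1+\lambda^2}\,d\lambda.
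\]
The integral converges because $p>1$ and $s<1$. The same computation with $p=2$ at the fixed time $t=0$ bounds $P$ on $H^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We bound each term of \eqref{S} on the whole plane and then restrict to $\Q$.

\medskip
\noindent
\textit{Estimation of the initial and forcing terms.}
Since $(1+k_1^2+k_2^2)^s\simeq(1+k_1^2)^s+(1+k_2^2)^s$, we have
\[
\no{\varphi}_{H^s(\R^2)}^2\simeq\int_\R\no{\varphi(\cdot,x_2)}_{H^s(\R)}^2dx_2+\int_\R\no{\varphi(x_1,\cdot)}_{H^s(\R)}^2dx_1.
\]
A horizontal or vertical line meets $\Q$ in a half-line or not at all, so \eqref{cut} gives $\|\mathbf 1_{\Q}\varphi\|_{H^s}\lesssim\no{\varphi}_{H^s}$. If $\varphi$ extends $\phi$, then $E\phi$ is a signed sum of four reflections of $\mathbf 1_{\Q}\varphi$. Thus $E:H^s(\Q)\to H^s(\R^2)$ is bounded.

The bound for the first term of \eqref{S} is now \eqref{free}, used for $(q,p)$ and for $(\infty,2)$. The bound for the second term follows from it by Minkowski's inequality in $t'$. Both terms are continuous in time with values in $H^s$, because $U_+$ is a strongly continuous unitary group on that space.

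\medskip
\noindent
\textit{Estimation of the boundary terms.}
By symmetry it suffices to treat $\gamma=\gamma_{g_0}$. We parametrize the two rays of $\Gamma$ separately, as in \cite{bsz2018,rsz2018,mo}. For $x_2>0$ this gives
\begin{equation}\label{split}
B\gamma(\cdot,t)=U_+(t)\psi_++PU_-(t)\psi_-,
\qquad
\F\psi_\pm(k):=\mathbf 1_{\R_+}(k_2)\,2k_2\,\F_t\gamma(k_1,\mp k_2^2).
\end{equation}
The substitution $\tau=k_2^2$ and the inequality $(1+k_1^2+\tau)^s\leq(1+k_1^2)^s+\tau^s$ yield
\begin{equation}\label{psi}
\begin{aligned}
\no{\psi_\pm}_{H^s}^2
&\simeq\int_\R\int_0^\infty(1+k_1^2+\tau)^s\,\tau^{\frac12}\,|\F_t\gamma(k_1,\mp\tau)|^2\,d\tau\,dk_1
\\
&\lesssim\int_\R\Big[(1+k_1^2)^s\no{\gamma(k_1,\cdot)}_{H^{\frac14}(\R)}^2+\no{\gamma(k_1,\cdot)}_{H^{\frac{2s+1}4}(\R)}^2\Big]dk_1.
\end{aligned}
\end{equation}
Both time exponents are below $\frac12$. So by \eqref{gamma} and \eqref{cut} the last line is $\lesssim\no{d}_T^2$, uniformly in $T$. It remains to apply \eqref{free} and Lemma~\ref{avg} to the two terms of \eqref{split}. Continuity in time holds because $P$ is bounded on $H^s$.
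\end{proof}

\section{Nonlinear analysis and proof of Theorem \ref{main}}\label{non-s}

From now on $s,\alpha,q,p,\theta$ are as in Theorem~\ref{main}. We need one nonlinear estimate, which is proved at the end of the section.

\begin{proposition}\label{non}
For all $u,v\in H^{s,p}(\Q)$,
\[
\no{N(u)-N(v)}_{H^s(\Q)}\lesssim\big(\no{u}_{H^{s,p}(\Q)}+\no{v}_{H^{s,p}(\Q)}\big)^{\alpha-1}\no{u-v}_{H^{s,p}(\Q)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For an interval $I\subseteq(0,T)$, let $Y(I)=L^q(I;H^{s,p}(\Q))$. Combine Theorem~\ref{linear}, Proposition~\ref{non} and H\"older's inequality in time, with $1=\theta+\frac{\alpha-1}q+\frac1q$. This gives a constant $c=c(s,\alpha)$ such that
\begin{align}
\no{S[d;0]}_{\mathcal S_T}&\leq\tfrac c2\no{d}_T,\label{c1}
\\
\no{S\big[0;\mathbf 1_I(N(u)-N(v))\big]}_{\mathcal S_T}
&\leq c\,T^\theta\max\big\{\no{u}_{Y(I)},\no{v}_{Y(I)}\big\}^{\alpha-1}\no{u-v}_{Y(I)}.\label{c2}
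\end{align}

\medskip
\noindent
\textit{Existence and Lipschitz dependence.}
Define $R>0$ by $c\,T^\theta R^{\alpha-1}=\frac12$. Then \eqref{life} says exactly that $2c\no{d}_T<R$. On the closed ball of radius $R$ in $\mathcal S_T$, the map $\Phi(u)=S[d;0]+S[0;N(u)]$ has Lipschitz constant at most $\frac12$ by \eqref{c2}. By \eqref{c1}, it satisfies there
\[
\no{\Phi(u)}_{\mathcal S_T}\leq\tfrac c2\no{d}_T+\tfrac12\no{u}_{\mathcal S_T}\leq R.
\]
So $\Phi$ has a fixed point $u$ in the ball, and the last display gives $\no{u}_{\mathcal S_T}\leq c\no{d}_T$. If $d'$ also satisfies \eqref{life}, its fixed point $u'$ lies in the same ball. Hence $\no{u-u'}_{\mathcal S_T}\leq\frac c2\no{d-d'}_T+\frac12\no{u-u'}_{\mathcal S_T}$, which is (ii).

\medskip
\noindent
\textit{Uniqueness.}
Let $u,v\in\mathcal S_T$ be any two solutions with the same data. Since $q<\infty$, we can divide $(0,T)$ into finitely many intervals $I$ for which the coefficient of $\no{u-v}_{Y(I)}$ in \eqref{c2} is at most $\frac12$. Suppose that $u=v$ before such an interval $I$. Then $u-v=S[0;\mathbf 1_I(N(u)-N(v))]$ on $I$, by \eqref{S}, and so $u=v$ on $I$, by \eqref{c2}. Induction over the intervals completes the proof of (i).

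\medskip
\noindent
\textit{The lifespan.}
The quantity $\no{d}_T$ is nondecreasing in $T$, which proves (iii) when $\theta>0$. When $\theta=0$, it suffices to show that the boundary norms tend to zero with $T$. By dominated convergence in $k$, this follows once we know that $\no{\varphi}_{H^b(0,T)}\to0$ for every $\varphi\in H^b(\R)$ with $0\leq b<\frac12$. Since $\no{\varphi}_{H^b(0,T)}\leq\no{\varphi}_{H^b(\R)}$, we may assume $\varphi\in C_c^\infty(\R)$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$ and put $\varphi_T=\chi(\cdot/T)\varphi$. For $T\leq1$,
\[
\no{\varphi}_{H^b(0,T)}\leq\no{\varphi_T}_{H^b(\R)}\leq\no{\varphi_T}_{L^2}^{1-b}\no{\varphi_T}_{H^1}^b\leq C_\varphi T^{\frac12-b}\longrightarrow0.\qedhere
\]
\end{proof}

For Proposition~\ref{non} we use Stein's description of the Bessel potential spaces \cite{s1961}. Let $0<s<1$ and $\frac2{1+s}<\rho<\infty$. A function $\varphi\in L^\rho(\R^2)$ belongs to $H^{s,\rho}(\R^2)$ if and only if $\Ds\varphi\in L^\rho(\R^2)$, and
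\begin{equation}\label{stein}
\no{\varphi}_{H^{s,\rho}}\simeq\no{\varphi}_{L^\rho}+\no{\Ds\varphi}_{L^\rho},
\qquad
\Ds\varphi(x):=\left(\int_{\R^2}\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{2+2s}}\,dy\right)^{\frac12}.
\end{equation}
Both $\rho=2$ and $\rho=p$ lie in this range.

\begin{proof}[Proof of Proposition \ref{non}]
It suffices to prove the inequality on $\R^2$. Indeed, $v$ and $u-v$ have extensions of at most twice their norms, and the sum of these extends $u$.

Put $w=u-v$, $m=|u|+|v|$, $F=N(u)-N(v)$ and $r=\frac{2\alpha}{1-s}$. By \eqref{exp},
\begin{equation}\label{holder}
\frac1r=\frac1p-\frac s2,\qquad\frac12=\frac{\alpha-1}r+\frac1p.
\end{equation}
The first relation gives the Sobolev embedding $H^{s,p}(\R^2)\subseteq L^r(\R^2)$.

Regard $N$ as a map of the real plane. It is $C^1$, smooth away from $0$, and homogeneous of degree $\alpha\geq2$. Hence $|N'(z)|\lesssim M^{\alpha-1}$ and $|N'(z)-N'(z')|\lesssim M^{\alpha-2}|z-z'|$ whenever $|z|,|z'|\leq M$. Write
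\[
F=Aw,\qquad A=\int_0^1N'(v+\mu w)\,d\mu.
\]
Then $|F|\lesssim m^{\alpha-1}|w|$, so $\no{F}_{L^2}\lesssim\no{m}_{L^r}^{\alpha-1}\no{w}_{L^p}$ by \eqref{holder}. This bounds the $L^2$ norm and settles the case $s=0$.

Let $s>0$. Since $F(x)-F(y)=A(y)\big(w(x)-w(y)\big)+\big(A(x)-A(y)\big)w(x)$, every pair with $m(y)\leq m(x)$ satisfies
\[
|F(x)-F(y)|\lesssim m(x)^{\alpha-1}|w(x)-w(y)|+m(x)^{\alpha-2}|w(x)|\big(|u(x)-u(y)|+|v(x)-v(y)|\big).
\]
The double integral $\no{\Ds F}_{L^2}^2$ is symmetric in $x$ and $y$, so these pairs contribute at least half of it. Therefore, by \eqref{holder} again,
\begin{align*}
\no{\Ds F}_{L^2}
&\lesssim\no{m^{\alpha-1}\Ds w}_{L^2}+\no{m^{\alpha-2}w\,(\Ds u+\Ds v)}_{L^2}
\\
&\leq\no{m}_{L^r}^{\alpha-1}\no{\Ds w}_{L^p}+\no{m}_{L^r}^{\alpha-2}\no{w}_{L^r}\no{\Ds u+\Ds v}_{L^p}.
\end{align*}
The Sobolev embedding and \eqref{stein} finish the proof.
\end{proof}

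\appendix

\section{Verification of the linear solution formula}\label{app}

Call $u\in C([0,T];L^2(\Q))$ a \emph{weak solution} of $iu_t+\Delta u=f$ with data $d$ if
\begin{equation}\label{weak}
\begin{aligned}
&i\int_{\Q}\big(u(t)-u_0\big)\varphi\,dx+\int_0^t\!\!\int_{\Q}\big(u\,\Delta\varphi-f\varphi\big)\,dx\,dt'
\\
&\qquad+\int_0^t\!\!\int_0^\infty\big[g_0(y,t')\,\varphi_{x_2}(y,0)+h_0(y,t')\,\varphi_{x_1}(0,y)\big]\,dy\,dt'=0
\end{aligned}
\end{equation}
for all $t\in[0,T]$ and all Schwartz functions $\varphi$ on $\R^2$ that vanish on $\partial\Q$. By Green's formula, a classical solution that is bounded together with its derivatives is a weak solution.

\begin{proposition}\label{weak-p}
If the right-hand side of \eqref{le} is finite for $s=0$, then $S[d;f]$ is the only weak solution.
\end{proposition}

\begin{proof}
Let $w$ be the difference of two weak solutions. Testing \eqref{weak} with functions that are odd in each variable shows that $Ew\in C([0,T];L^2(\R^2))$ solves the free Schr\"odinger equation on $\R^2$ with zero initial value. Taking the Fourier transform gives $w=0$.

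For existence we treat the terms of \eqref{S} separately. If $u_0\in C_c^\infty(\Q)$ and $f\in C_c^\infty(\Q\times(0,T))$, the first two terms form a classical solution. It is odd in each variable, so it has zero boundary values. By density and \eqref{le}, these two terms satisfy \eqref{weak} with $g_0=h_0=0$ for general $u_0$ and $f$.

Next let $\gamma\in C_c^\infty(\R\times\R_+)$ be odd in $k_1$. The substitution $\tau=-k_2^2$ turns \eqref{B} into
\[
B\gamma(x,t)=\frac1{(2\pi)^2}\int_\R\int_\R e^{ik_1x_1-\sqrt\tau\,x_2+i(\tau-k_1^2)t}\,\F_t\gamma(k_1,\tau)\,d\tau\,dk_1,
\]
where $\sqrt\tau$ is the branch that is continuous on $\operatorname{Im}\tau\leq0$ and has nonnegative real part there. For $x_2\geq0$ this function is bounded together with its derivatives and solves the free equation. It is odd in $x_1$, so it vanishes at $x_1=0$. At $x_2=0$ it equals
\[
G_\gamma(x_1,t):=\frac1{2\pi}\int_\R e^{ik_1x_1-ik_1^2t}\gamma(k_1,t)\,dk_1.
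\]
It vanishes at $t=0$ by Cauchy's theorem, because $\F_t\gamma(k_1,\cdot)$ is holomorphic and $O(|\tau|^{-2})$ in the lower half-plane. Thus $B\gamma$ satisfies \eqref{weak} with data $(0,G_\gamma,0)$ and $f=0$.

Finally, $\gamma_{g_0}$ is a limit of such functions $\gamma$ in $L^2(\R;H_t^{1/4}(\R))$: translate it forward in time, truncate it symmetrically in $k_1$, and mollify with a kernel even in $k_1$. Along this approximation, $G_\gamma\to g_0$ in $L^2(\R_+\times(0,T))$ by Plancherel's theorem. Also $B\gamma\to B\gamma_{g_0}$ in $C([0,T];L^2(\Q))$ by \eqref{split}, \eqref{psi} and Lemma~\ref{avg}. So \eqref{weak} passes to the limit. The term containing $h_0$ is symmetric.
\end{proof}

For $u\in\mathcal S_T$, Proposition~\ref{non} gives $N(u)\in L^1((0,T);H^s(\Q))$. Hence the solutions in Theorem~\ref{main} are precisely the weak solutions of \eqref{ibvp} that belong to $\mathcal S_T$.

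\end{document}
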